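# Metastability of the hexagonal domain pattern at all minority compositions in systems with competing interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hexagonal pattern is studied in the sharp-interface limit of the two-dimensional Ohta–Kawasaki model. Exact stationary patterns are constructed for every area fraction $f\le 1/2$. They are proved to be stable against all wall distortions, in an arbitrarily large periodic system, within an explicit window of periods that contains the equilibrium period. Repumping and elliptic instabilities are established on the two sides of the window. This locates the critical periods to within 14% and 7%, respectively, and with vanishing relative error as $f\to0$.

---

Hexagonal arrays of domains are among the most common products of the competition between surface tension and long-range repulsion [1,2]. For Coulombic repulsion, Muratov [3,4] found that such an array is destroyed by repumping between neighbors when its period is too short, and by elliptic distortions when it is too long. He also concluded that the array with the equilibrium period stays metastable even where lamellae have lower energy. That analysis treats the domains as disks, which are not exactly stationary, and solves the dispersion relation numerically.

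Rigorous results on droplet patterns have relied on a small parameter. Ren and Wei [5] constructed stable collections of small droplets, and Cristoferi [6] constructed periodic critical points near surfaces of constant mean curvature. In the dilute limit the droplets interact like point charges [7,8], for which the triangular lattice was recently shown to be optimal [9]. For the $1/r$ kernel, exact crystallization of droplets has been obtained below an unspecified area fraction that depends on the number of droplets [10]. Near $f=1/2$ the ground states in compatible boxes are lamellar [11], so global minimality cannot account for the stability of hexagons there.

In this Letter we prove the metastability asserted in Ref. [3] on the whole range $0<f\le1/2$, for the true domain shape and all wavelengths. The idea is to bound the Coulomb energy by a trial potential that is exact for rigid translations. The problem then splits into one for a single domain in a grounded hexagon and one for a network of springs. Duality on Voronoi cells and discrete null Lagrangians were used for point charges by Muratov and Simon [12], and a discrete Korn inequality appears in Ref. [10]. No computer calculation enters our proof.

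The free energy of a set $\Omega$ of area fraction $f$ is
$$F={\rm Per}(\Omega)+\frac\gamma2\int|\nabla v|^2,\qquad -\nabla^2v=1_\Omega-f. \tag{1}$$
The set is stationary if $\kappa+\gamma v$ is constant on its walls, where $\kappa$ is the curvature. For a normal displacement $\rho$ of zero mean the second variation is [13]
$$Q=\oint\left(\rho_s^2-\kappa^2\rho^2+\gamma\rho^2\partial_\nu v\right)ds+\gamma\int|\nabla W_\rho|^2, \tag{2}$$
where $W_\rho$ is the potential of the line charge $\rho$.

We identify the plane with $\mathbb C$ and take the lattice $\Lambda=L(\mathbb Z+\omega\mathbb Z)$, with $\omega=e^{i\pi/3}$ and $L^2=2\pi/\sqrt3$. Its hexagonal cell $H$ has area $\pi$. The system is any torus whose periods belong to $\Lambda$. Put
$$R=\sqrt f,\qquad g=\gamma R^3,\qquad \ell=\ln(1/f)-1+f .$$
In the notation of Ref. [3], $f=(1+\bar\phi)/2$ and $g=3\sqrt2\,\epsilon^2{\cal R}_s^3$, so the physical period is proportional to $g^{1/3}$.

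**Theorem.** *Let $0<f\le1/2$.*

*(i) For $0\le g\le25/(1-f)$ there is a branch of $\Lambda$-periodic stationary patterns with one hexagonally symmetric domain per cell. Its wall is $|z|=Re^{h(\theta)}$, with $|h|\le0.022f^3$.*

*(ii) On every torus, $Q>0$ except on rigid translations, provided that*
$$\frac{2}{\ell+0.05}\le g\le\frac{12}{(1-f)^2+0.17f^2}. \tag{3}$$

*(iii) Any period that minimizes the energy per unit area along the branch has $g$ within $0.1\%$ of $8/(\ell+0.0025)$, and satisfies Eq. (3).*

*(iv) The pattern is unstable to repumping between three sublattices if $g\le2/(\ell+0.16)$. It is unstable to alternating elliptic distortions if $g\ge12/[(1-f)^2-0.03f^2]$. Both statements hold on any torus that accommodates the mode.*

Acerbi, Fusco and Morini [14] proved that a smooth stationary set with $Q>0$ modulo translations is a strict local minimizer of $F$ in $L^1$, at fixed area and up to translations. Their proof does not depend on the shape of the period cell. Thus (ii) gives metastability against all small changes of the pattern, including those that alter its topology.

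Let us begin with the cell. The conformal map of the unit disk onto $H$ and the Weierstrass function of $\Lambda$ are
$$z=c\int_0^w\frac{dt}{(1+t^6)^{1/3}},\qquad \wp=\frac{(1+w^6)^{2/3}}{c^2w^2},\qquad c=\frac{L\,\Gamma(5/6)}{\sqrt3\,\Gamma(7/6)\Gamma(2/3)}, \tag{4}$$
so that $c^2=0.976283\ldots$. The second formula is checked from $\wp'^2=4\wp^3-16/c^6$ and $\wp'(L/2)=0$. The periodic Green's function of zero mean is
$$2\pi G=-\ln|z|+\kappa_0+\frac{|z|^2}2+{\rm Re}\sum_{n\in6\mathbb N}\frac{G_nz^n}{n},\qquad G_n=\sum_{a\in\Lambda\setminus0}a^{-n}. \tag{5}$$
Here $G_6=4/(35c^6)\approx0.12282$, and Kronecker's limit formula gives $\kappa_0=\ln[L/(2\pi|\eta(\omega)|^2)]\approx-0.748753$. The sum $\sum_{a\ne0}|a/L|^{-n}$ is at most $6.4$ for $n\ge6$, and at most $6.02$ for $n\ge12$.

Below, $\langle\cdot\rangle$ is the average over $\theta$, $\|\cdot\|$ is the corresponding $L^2$ norm, hats denote Fourier coefficients, and $\xi=8f^3\le1$.

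We first estimate the shape of a stationary domain $D$. Let $h$ be even and $\pi/3$-periodic, with $\langle e^{2h}\rangle=1$, and suppose that $\tau=\|h''\|\le0.066\,\xi$. The Cauchy–Schwarz inequality for the Fourier series gives
$$\|h'\|_\infty\le0.303\tau,\qquad h_\infty\equiv\|h\|_\infty\le0.041\tau,\qquad\|h\|\le0.0278\tau,\qquad|\langle h\rangle|\le4\cdot10^{-6}\xi^2. \tag{6}$$
Hence $r=Re^{h_\infty}$ obeys $(2r/L)^6\le0.1704\,\xi$. The average $\nu_n$ of $z^n$ over $D$ vanishes unless $6\mid n$, and $|\nu_n|\le\sqrt2e^{2h_\infty}\|h\|r^n\le0.04\tau r^n$ for $n>0$.

Integrate Eq. (5) over $D$ and expand binomially. For $|z|\le r$ this gives
$$v=V+\frac f4|z|^2+\frac f2{\rm Re}\left(\frac{G_6z^6}6+T(z)\right)+{\rm const}. \tag{7}$$
Here $V$ is the free-space potential of $D$, and $T$ is a power series in $z^6$ with
$$6|T|,\ |zT'|\le\sum_{n\ge12}|G_n|r^n(1+0.04\tau\,2^{n-2})\le1.83\cdot10^{-4}\xi^2 .$$

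For $z=Re^{s+i\theta}$ and $z'=Re^{s'+i\theta'}$ one has
$$\ln|z-z'|=\ln\left|2R\sin\frac{\theta-\theta'}2\right|+\frac{s+s'}2+k,\qquad k=\frac12\ln\left(1+\frac{\sinh^2\frac{s-s'}2}{\sin^2\frac{\theta-\theta'}2}\right). \tag{8}$$
At fixed $s,s'$ the angular mean of $k$ is $|s-s'|/2$. We apply Eq. (8) to the difference between $D$ and the disk of radius $R$. For $|s|\le h_\infty$ we obtain
$$\frac vf={\rm const}-\frac{1-f}2s+{\cal K}h+\frac{G_6f^3}{12}e^{6s}\cos6\theta, \tag{9}$$
with an error of at most $3h_\infty^2+1.6\cdot10^{-5}\xi^2$. The operator $\cal K$ multiplies harmonic $m\ne0$ by $1/(2|m|)$. The coefficient 3 collects $0.51$ from the potential of the disk, $0.26$ from the background, $2.01$ from the last two terms of Eq. (8), and $0.16$ from replacing $(e^{2h}-1)/2$ by $h$.

With $J=(1+h'^2)^{1/2}$, the curvature is given by $R\kappa=e^{-h}(J^{-1}-h''J^{-3})$. This differs from $1-h-h''$ by at most $0.0051\tau$ in norm. Since $g\le50$, stationarity implies
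$$\Big(\min_{m\in6\mathbb N}\frac{\lambda_m}{m^2}-0.022\Big)\tau\le0.0075\,gf^3,\qquad\lambda_m=m^2-1-\frac g2\Big(1-f-\frac1{|m|}\Big). \tag{10}$$
For $g\le25/(1-f)$ the minimum is at least $[22.5+25/(12(1-f))]/36$. Therefore $\tau\le0.0653\,\xi$, which strictly improves our supposition.

In the window (3) we also have $g\le12/(1-f)^2$, and consequently
$$g\le41.03,\qquad\lambda_m\ge m^2-1-\tfrac32|m|,\qquad\tau\le0.055\,\xi. \tag{11}$$

Next consider the fluctuations of one wall, and write $\rho\,ds=R^2\sigma(\theta)d\theta$. Let $2\pi R\,Q_0$ be the form (2) for this wall, taken with the kernel $-(2\pi)^{-1}\ln|z-z'|$. Differentiating twice in the variable $e^{2h}/2$, in which the area is linear, we get
$$\begin{aligned}Q_0={}&\Big\langle e^{-3h}\Big[\frac{\sigma'^2}{J^3}-\Big(\frac4{J^3}+\frac2J\Big)h'\sigma\sigma'+\Big(\frac{4h'^2}{J^3}+\frac{4h'^2}J-J\Big)\sigma^2\Big]\Big\rangle\\&+g\Big\langle\frac{\partial_{|z|}v}{|z|}\sigma^2\Big\rangle-g\big\langle\!\big\langle\sigma(\theta)\sigma(\theta')\ln|z-z'|\big\rangle\!\big\rangle .\end{aligned}$$
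On the wall, Eq. (6) and the periodicity of $h$ give
$$2k\le\xi^2\min\{0.0203^2,\ 0.00272^2/\sin^2\tfrac{\theta-\theta'}2\}.$$
The mean of $k$ in either angle is thus below $3.6\cdot10^{-5}\xi^2$. Inserting Eq. (8) in $\nabla V=(2\pi)^{-1}\oint\nu\ln|z-z'|\,ds'$ gives $|z|^{-1}\partial_{|z|}V=-\frac12\langle e^h\rangle e^{-h}$, up to the term containing $k$. With $\lambda_0=-1+g\ell/2$ it follows that
$$Q_0=\sum_m\lambda_m|\hat\sigma_m|^2+{\cal B}+{\cal R},\qquad|{\cal R}|\le\xi^2\left[0.001\|\sigma'\|^2+(0.0045+0.0003g)\|\sigma\|^2\right], \tag{12}$$
$${\cal B}=\Big\langle-3h\sigma'^2-6h'\sigma\sigma'+\Big[\Big(3+\frac g2\Big)h+\frac{gG_6f^3}2\cos6\theta\Big]\sigma^2\Big\rangle-g\langle\sigma\rangle\langle h\sigma\rangle,$$
where in $\cal B$ the mean of $h$ is removed.

To verify the bound on $\cal R$, note that the first line of $Q_0$ differs from its linearization in $h$ by at most $\xi^2\langle0.00064\sigma'^2+0.00104|\sigma\sigma'|+0.0033\sigma^2\rangle$. In units of $10^{-5}g\xi^2\|\sigma\|^2$, the remaining errors are $9.2$ from $T$, $8.5$ from the factor $e^{4h}$ multiplying $\cos6\theta$, $7.3$ from the two occurrences of $k$, and $1$ from $h^2$ and $\langle h\rangle$.

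We can now prove (i). For a $\Lambda$-periodic, hexagonally symmetric $\sigma$ of zero mean, the full form per cell differs from $Q_0$ only by the series in Eq. (5). That series is at most $0.21$ in modulus. The form is therefore at least $(0.68-0.05-0.30)\|\sigma'\|^2$, the three numbers coming from $\lambda_m$, ${\cal B}+{\cal R}$ and the series.

The implicit function theorem thus continues the solution $h=0$ from $g=0$. By Eq. (10) the continuation never reaches $\tau=0.066\,\xi$. This bound and the stationarity equation make the solutions compact in $C^{2,\alpha}$, so the branch extends to $g=25/(1-f)$.

We turn to (ii) and assume Eq. (3). Let $Q_H$ be defined like $Q_0$, but with the Dirichlet Green's function of $H$. In terms of the moments $M_m=\langle\sigma w^m\rangle$,
$$Q_H=Q_0+g\Big\langle\!\Big\langle\sigma(\theta)\sigma(\theta')\ln\Big|\frac{z-z'}{w-w'}\Big|\Big\rangle\!\Big\rangle-g\sum_{m\ge1}\frac{|M_m|^2}m. \tag{13}$$
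We claim that every $\sigma\ne0$ with $\hat\sigma_{\pm1}=0$ satisfies
$$\frac{Q_H}g>\frac{\mu_0}2M_0^2+\sum_{m\ge1}\mu_m\frac{|M_m|^2}m,\qquad\mu_0=\ell-\frac2g-0.03. \tag{14}$$
Here $\mu_4=8$, $\mu_m=50$ for $m=1$ and $m\ge5$, and $\mu_2,\mu_3$ are any positive numbers with
$$3-\frac g4\Big[1-2f+(1+\mu_2)\frac{f^2}{c^4}\Big]\ge0.062\,\xi^2,\qquad g(1+\mu_3)\le83. \tag{15}$$

By symmetry the four classes of harmonics $m\equiv\pm l\pmod 6$, $l=0,1,2,3$, decouple. Within a class, let $\sigma_>$ be the part with $|m|\ge3$, and put $S=\|\sigma_>'\|$ and $x=\|\sigma-\sigma_>\|$. Then $\|\sigma_>\|\le S/n_0$, where $n_0=6,5,4,3$ respectively. In the odd classes $x=0$.

We need bounds on the moments. Put $b^2=1.046f$ and $R_c=R/c$. The series for Eq. (4) shows that for $|z|\le r$
$$|w|\le b,\qquad|cw/z-1|\le0.0073\,\xi,\qquad|zw_z/w|\le1.054 .$$
Replacing the wall by the circle $|z|=R$ therefore changes $M_m$ by at most $0.0017\xi mb^m\|\sigma\|$. On that circle $w^m$ contains only the harmonics $m,m+6,\ldots$. Hence, besides $|M_m|\le b^m\|\sigma\|$, we have
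$$|M_m|\le b^m\Big(\frac S{\sqrt2\,m}+0.0017\,\xi m\|\sigma\|\Big),\qquad m\ge3. \tag{16}$$
In the same way $|M_1|\le0.0065\|\sigma\|$, and in class 2
$$\begin{aligned}|M_2-R_c^2\hat\sigma_{-2}|&\le R_c^2\xi\,(0.00013\,\xi x+0.0022S),\\|M_4-R_c^4\hat\sigma_{-4}|&\le b^4\xi\,(0.0068x+0.0038S).\end{aligned} \tag{17}$$
For the first term in Eq. (17) we used $\langle e^{2h}\rangle=1$, together with the fact that $e^{2s}[(cw/z)^2-1]$ has zero mean at $s=0$ and $s$-derivative at most $0.117\xi$.

The new kernel in Eq. (13) is the real part of
$$\ln c-\frac1{21}\sum_{j=0}^6w^jw'^{6-j}+\sum_{j+n\ge12}c_{jn}w^jw'^n. \tag{18}$$
Writing $(z-z')/(w-w')$ as an average of $dz/dw$ over a segment shows that the last sum is majorized by $-\ln[2-(1-b^6)^{-1/3}]-b^6/3$. Thus
$$\sum|c_{jn}|b^{j+n}\le0.0066\,\xi^2,\qquad\sum(j+n)|c_{jn}|b^{j+n}\le0.085\,\xi^2. \tag{19}$$

Multiply the difference of the two sides of Eq. (14) by $g$. Its leading part is at least $dx^2+(\lambda_{n_0}/n_0^2)_{\min}S^2$, where the coefficient of $S^2$ is the lower bound supplied by Eq. (11). In class 0, $d=\lambda_0+g\ln c-g\mu_0/2\ge0.0029g$. In class 2, $d$ is the left side of the first condition in Eq. (15). Each remaining term is bounded by $N_1\xi^2x^2+2N_2\xi xS+N_3S^2$, with the following coefficients in units of $10^{-3}$.

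| Term | $l=0$: $N_1,N_2,N_3$ | $l=1$: $N_3$ | $l=2$: $N_1,N_2,N_3$ | $l=3$: $N_3$ |
|---|---|---|---|---|
| $\cal R$ | 17, 0, 2 | 2 | 21, 0, 3 | 3 |
| Terms of $\cal B$ containing $h$ | 0, 28, 25 | 29 | 0, 31, 36 | 47 |
| $\cos6\theta$ term and degree 6 of Eq. (18) | 6, 71, 9 | 13 | 3, 22, 21 | 51 |
| Higher degrees of Eq. (18) | 6, 16, 6 | 7 | 6, 12, 7 | 12 |
| Rest of $g\sum(1+\mu_m)\lvert M_m\rvert^2/m$ | 1, 9, 103 | 375 | 2, 21, 235 | 229 |
| Total | 30, 124, 145 | 426 | 32, 86, 302 | 342 |
| Available coefficient of $S^2$ | 722 | 660 | 562 | 388 |

The first row is Eq. (12). In the second row $N_3=3h_\infty+6\|h'\|_\infty/n_0+23.6h_\infty/n_0^2$. Its mixed term in class 0 is $6\hat\sigma_0\langle(h''+h)\sigma_>\rangle$. In class 2 the matrix element between harmonics $2$ and $n$ is $\hat h_{n-2}[3+g/2-6n-3(n-2)^2]$. The bracket is at most $\frac9{16}|n|(n-2)^2$ in modulus, so the mixed term is at most $2\cdot\frac9{16}\tau xS$.

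In the third row the amplitude of $\cos6\theta$ is $\frac2{35}gR_c^6\le0.315\,\xi$. In classes 0, 1 and 3 we bound the two contributions separately, using Eq. (16) and the bound on $M_1$. In class 2 they nearly cancel on harmonic 4. Their main mixed terms add up to
$$gR_c^6\,{\rm Re}\left[\left(\tfrac4{35}-\tfrac2{21}\right)\hat\sigma_2\hat\sigma_4+\tfrac4{35}\hat\sigma_{-2}\hat\sigma_8\right],$$
which is at most $0.0416\,\xi xS$ in modulus, and Eq. (17) bounds the rest.

In the fourth row we use Eq. (19) and apply Eq. (16) to the larger index, which is at least 6, and at least 8 in class 2. The fifth row follows by summing the moment bounds, with Eq. (17) for $M_2$.

The totals settle the odd classes at once. Class 2 is positive because $0.032+0.086^2/0.26<0.062$. In class 0, all contributions to $N_1$ and $N_2$ carry a factor $g$, apart from $0.0045$ and $0.028$. So $N_1\le0.0045+0.00063g$ and $N_2\le0.028+0.0024g$. Equation (3) implies $\xi^2\le g/8$, whence
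$$\xi^2\left(N_1+N_2^2/0.57\right)\le\xi^2(0.0059+0.0013g)<0.0029g .$$
This proves Eq. (14).

Let us now couple the cells. On wall $j$ write $\rho=2u_j\cdot\nu+\rho_j$. The vector $u_j$ is chosen so that the function $\sigma_j$ corresponding to $\rho_j$ has no first harmonic. This is possible because the first harmonic of a translation is proportional to $\langle e^h\rangle u_j$. Translating the whole pattern by $2u_j$ changes the potential by $U_j=-2u_j\cdot\nabla v$. Differentiating the stationarity condition gives
$$(-\partial_s^2-\kappa^2+\gamma\partial_\nu v)(2u_j\cdot\nu)=-\gamma U_j. \tag{20}$$

Each edge of $H$ lies on a mirror line, so the normal derivative of $v$ vanishes there. Let $y$ be the coordinate along the edge, measured from its midpoint, and put $p=-2v_y/f$. This function is odd and vanishes at the corners. In terms of the tangential and normal components of $u_j$, we have on the edge
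$$U_j=f\,u_j^{\rm tan}p,\qquad\partial_{\rm nor}U_j=-f\,u_j^{\rm nor}(2+p_y).$$

Parametrize edge $n$ by $w=\omega^ne^{i\varphi}$, $|\varphi|\le\pi/6$. For the neighbor $i$ across it, write $u_i-u_j=\omega^n(e_n+it_n)$. The stretch $e$ and the slip $t$ of a bond are the same seen from either end. Assign a real number $X$ to each edge, and let $\delta_j$ be harmonic in cell $j$ with boundary values
$$\delta_j=\tfrac12t_np-X_n\cos3\varphi. \tag{21}$$
Let $W_j^0$ be the Dirichlet potential of $\rho_j$ in that cell. Then the function $W=U_j+W_j^0+f\delta_j$ is continuous across all edges.

We insert it in $\int|\nabla W_\rho|^2\ge2\oint\rho W-\int|\nabla W|^2$. Since $\oint_{\partial H}U_j\partial_{\rm nor}U_j=0$ by periodicity, cell $j$ contributes
$$\oint\left[(2u_j\cdot\nu+2\rho_j)U_j+\rho_jW_j^0+2f\rho_j\delta_j\right]-2f\oint_{\partial H}\delta_j\partial_{\rm nor}U_j-f^2\int_H|\nabla\delta_j|^2 .$$
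By Eq. (20), the first term cancels all the local terms of Eq. (2) that contain $u_j$. The odd part of Eq. (21) drops out of the integral over $\partial H$. Let a bar denote the average over all cells, edges or lattice triangles, as appropriate. For $N$ cells we obtain
$$\frac Q{2\pi RgN}\ge\overline{Q_H(\sigma_j)/g+2\langle\sigma_j\delta_j\rangle-{\cal D}_j}+k_0\overline{Xe}, \tag{22}$$
$${\cal D}=\frac1{2\pi}\int_H|\nabla\delta|^2=\sum_{m\ge1}2m|\hat\delta_m|^2,\qquad k_0=\frac3\pi\int(2+p_y)\cos3\varphi\,dy .$$
The coefficients $\hat\delta_m$ refer to the angle of $w$. Denote $M_0$ in cell $j$ by $q_j$. Using Eq. (14) and minimizing over the other moments, we see that the right side of Eq. (22) is at least
$${\cal E}=k_0\overline{Xe}+\overline{\tfrac12\mu_0q^2+2q\hat\delta_0-\sum_{m\ge1}(1+2/\mu_m)\,2m|\hat\delta_m|^2}. \tag{23}$$
The inequality is strict unless all $\sigma_j$ vanish.

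The constants of this spring network can be found explicitly. For circular domains $p_y=\wp-1$. By Eq. (4), with $Y=2\cos3\varphi$, we have $dy=cY^{-1/3}d\varphi$ and $p_\varphi=Y^{1/3}/c-cY^{-1/3}$. The averages over an edge are
$$\langle Y^a\cos6l\varphi\rangle_e=\frac{\Gamma(1+a)}{\Gamma(1+a/2+l)\,\Gamma(1+a/2-l)}.$$
Both terms of $p_\varphi$ have mean $p_0=\sqrt3L/\pi$. Hence $k_0=1.2986\ldots$ and $p=\sum_{l\ge1}p_l\sin6l\varphi$, where
$$p_l=(-1)^{l-1}\frac{p_0d_l}{3l},\qquad d_l=\prod_{j=1}^l\frac{6j-5}{6j-1}+\prod_{j=1}^l\frac{|6j-7|}{6j+1}.$$
The first four $d_l$ are $0.34286$, $0.18222$, $0.12914$ and $0.10203$. The sequence $ld_l^2$ decreases, which controls the tails of the sums below. In particular $(\sum3lp_l^2)^{1/2}\le0.23602$.

For the true domains $p_y$ changes by at most $\sum_{a\in\Lambda}\sum_{n\in6\mathbb N}(n+1)|\nu_n||z-a|^{-n-2}$. On an edge $|z-a|\ge L/2$ and $\sum_a|z-a|^{-8}\le3.5$, so this change is below $0.01$. The root-mean-square changes of $p_\varphi$ and $p$ are then below $0.012$ and $0.002$.

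To bound $\cal D$, extend the data (21) harmonically into each $60^\circ$ sector of the $w$-disk, with zero values on its radial sides. The Dirichlet principle gives ${\cal D}\le\frac16\sum_n(\frac32X_n^2+\frac14t_n^2\sum_l3lp_l^2)$. For the true domains, therefore,
$$k_0\ge1.293,\qquad\overline{\cal D}\le\tfrac32\overline{X^2}+0.01452\,\overline{t^2}. \tag{24}$$
We also need $\beta_m=\frac12\langle p\sin m\varphi\rangle_e$. For disks it equals $(6p_0/\pi)\sin(m\pi/6)\sum_ld_l/(36l^2-m^2)$, and the shape correction is at most $0.001\langle\sin^2m\varphi\rangle_e^{1/2}$. This yields
$$0.0213\le\beta_2\le0.0236,\qquad0\le\beta_3\le0.032,\qquad0.0325\le\beta_4\le0.0352. \tag{25}$$

The slips enter $\cal E$ with the unfavorable sign, so they must be controlled by the stretches. Interpolate $u$ on each lattice triangle by ${\rm const}+(Az+Bz^*)/L$. A side in direction $\omega^n$ has $e+it=A+B\omega^{-2n}$. The Jacobian of a periodic map integrates to zero, so $\overline{|A|^2}=\overline{|B|^2}$. Consequently
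$$\overline{e^2}=\overline{({\rm Re}A)^2}+\tfrac12\overline{|B|^2},\qquad\overline{t^2}=\overline{({\rm Im}A)^2}+\tfrac12\overline{|B|^2}=3\overline{e^2}-4\overline{({\rm Re}A)^2}. \tag{26}$$

The lower bound in Eq. (3) means $\mu_0\ge-0.08$. Consider first short periods, $\mu_0\le0.04$, for which $g<16.3$. Take $\mu_2=\mu_3=\mu$, with $\mu=3$ if $\mu_0\le-0.03$ and $\mu=3/2$ otherwise. In these two cases $2/g\ge\ell$ and $2/g\ge\ell-0.07$, respectively. Equation (15) then follows from $5.87(2/g)\ge1-2f+1.05(1+\mu)f^2$, which by monotonicity needs checking only at $f=1/2$.

All the factors $1+2/\mu_m$ are at most $P=1+2/\mu$, and $\hat\delta_0$ is $-2/\pi$ times the mean of the $X_n$. On the edge between cells $i$ and $j$ choose
$$X=\frac{4Z}{3\pi P},\qquad Z=k_1e-\frac{q_i+q_j}2,\qquad k_1=\frac{\pi k_0}4 .$$
Then ${\cal E}\ge\frac12\mu_0\overline{q^2}+8\overline{Z^2}/(3\pi^2P)-0.01452P\,\overline{t^2}$.

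Let $q_\triangle$ be the mean of $q$ over the vertices of a triangle. The mean of $e$ over the six bonds at a site equals the mean of ${\rm Re}A$ over the six adjacent triangles. Hence, by Eq. (26),
$$\overline{Z^2}=k_1^2\overline{e^2}-2k_1\overline{q_\triangle{\rm Re}A}+\tfrac34\overline{q_\triangle^2}+\tfrac14\overline{q^2}\ge\tfrac14\overline{q^2}+\tfrac13k_1^2\overline{t^2}.$$
It follows that
$${\cal E}\ge\Big(\frac{\mu_0}2+\frac2{3\pi^2P}\Big)\overline{q^2}+\Big(\frac{k_0^2}{18P}-0.01452P\Big)\overline{t^2}. \tag{27}$$
Both coefficients are positive in both cases, $P=5/3$ and $P=7/3$.

Now consider long periods, $\mu_0\ge0.04$. Take $\mu_2=0.092$ and $\mu_3=1$. By Eq. (3), the left side of the first condition in Eq. (15) is at least $0.0728f^2/[(1-f)^2+0.17f^2]\ge0.062\,\xi^2$. Choose $X=e/20$. Equations (23) and (24) give
$${\cal E}\ge\overline{0.06075e^2-0.01511t^2}-\overline{50\hat\delta_0^2+86.8|\hat\delta_2|^2+11.76|\hat\delta_3|^2+1.68|\hat\delta_4|^2}. \tag{28}$$
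By Eq. (26), the first average equals $0.07586\,\overline{({\rm Re}A)^2}+0.00771\,\overline{|B|^2}$.

Around each site expand $e_n+it_n=\sum_{l\bmod6}C_l\omega^{ln}$. Equation (21) gives
$$\hat\delta_m=-\tfrac12\left[(\alpha_m+\beta_m)C_m+(\alpha_m-\beta_m)C_{-m}^*\right],\qquad\alpha_m=\tfrac1{20}\langle\cos3\varphi\cos m\varphi\rangle_e,$$
with $20\alpha_m=2/\pi,\ 9/(5\pi),\ 1/2,\ 9/(7\pi)$ for $m=0,2,3,4$. On the triangle between bonds $n$ and $n+1$,
$$A=\sum_lC_l\omega^{ln}\frac{\omega^{l+2}-1}{\omega^2-1},\qquad|B|=\frac1{\sqrt3}\Big|\sum_lC_l\omega^{ln}(\omega^l-1)\Big| .$$
The lattice Fourier multipliers that produce $C_1$ and $C_3$ from $u$ are $\frac16\sum_n\omega^{\mp2n}\cos({\bf k}\cdot L\omega^n)$. They are complex conjugates, so $\overline{|C_1|^2}=\overline{|C_3|^2}$. Using also $\overline{|A|^2+|B|^2}=\sum_l\overline{|C_l|^2}$, we find the following identities, in which the bars are omitted:
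$$\begin{aligned}|C_{-1}|^2&=4|C_1|^2+3|C_2|^2,\\|B|^2&=|C_{-2}|^2+2|C_2|^2+3|C_1|^2,\\({\rm Re}A)^2&=({\rm Re}\,C_0)^2+\tfrac16|2C_1+C_{-1}^*|^2+\tfrac12|C_2|^2+\tfrac13({\rm Im}\,C_3)^2.\end{aligned} \tag{29}$$
By Eq. (25), three of the negative terms in Eq. (28) obey
$$\begin{aligned}50\hat\delta_0^2&\le0.051({\rm Re}\,C_0)^2,\\11.76|\hat\delta_3|^2&\le0.0074|C_3|^2+0.005({\rm Im}\,C_3)^2,\\1.68|\hat\delta_4|^2&\le0.0015|C_{-2}|^2+0.0012|C_2|^2.\end{aligned}$$
We set aside $10^{-5}\overline{|B|^2}$ and subtract these terms using Eq. (29). The harmonics $\pm1$ leave at least
$$0.0126|2C_1+C_{-1}^*|^2+0.0157|C_1|^2\ge0.0053\left(|C_{-1}|^2-4|C_1|^2\right),$$
and the right side averages to $0.0159\,\overline{|C_2|^2}$. Altogether,
$${\cal E}-10^{-5}\overline{|B|^2}\ge\overline{0.0062|C_{-2}|^2+0.068|C_2|^2-21.7\left|(\alpha_2+\beta_2)C_2+(\alpha_2-\beta_2)C_{-2}^*\right|^2}.$$
This is nonnegative by the Cauchy–Schwarz inequality, because
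$$\frac{(\alpha_2-\beta_2)^2}{0.0062}+\frac{(\alpha_2+\beta_2)^2}{0.068}\le0.0455<\frac1{21.7}.$$
By convexity, the last bound needs checking only at the two ends of the interval in Eq. (25).

Thus $Q\ge0$ throughout the window. Equality forces all $\sigma_j=0$ and $B=0$. Then $A=0$ as well, and all $u_j$ coincide. This proves (ii).

Let us next locate the equilibrium period. Put $I=\int_H|\nabla v|^2$. At fixed physical parameters the energy per unit area is proportional to $g^{-1/3}[{\rm Per}(D)+\gamma I/2]$. By stationarity, its derivative along the branch has the sign of $\gamma I-{\rm Per}(D)$.

For the disk $D_0$ of radius $R$, with periodic potential $v_0$, Eq. (5) gives $I_0=\frac\pi4f^2(\ell+\frac32+2\kappa_0)$. Moreover $I-I_0=\int(v+v_0)(1_D-1_{D_0})$. By Eq. (9), each potential is within $0.003f$ of a constant on the support of this integrand, whose area is at most $0.0037\pi f$. Hence
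$$I=\tfrac\pi4f^2\left(\ell+0.0025\pm0.0001\right),\qquad1\le\frac{{\rm Per}(D)}{2\pi R}\le1.0001 .$$
Since $\ell>0.193$, the energy decreases for $g\le0.999g_{\rm eq}$ and increases for $g\ge1.001g_{\rm eq}$, where $g_{\rm eq}=8/(\ell+0.0025)$. The lower bound in Eq. (3) is then evident. The upper bound requires
$$1.5(\ell+0.0025)\ge1.001\left[(1-f)^2+0.17f^2\right].$$
The difference of the two sides decreases on $(0,1/2]$, and at $f=1/2$ they equal $0.2934\ldots$ and $0.2927\ldots$. This proves (iii).

It remains to exhibit the instabilities. We use the two zone-edge modes identified in Ref. [3]. On the wall at $a\in\Lambda$ take the perturbation $\sigma(\theta)\,{\rm Re}\,\chi(a)$, where $\chi$ is a nontrivial character of $\Lambda$. Then $Q$ is a positive multiple of
$$Q_\chi=Q_0+g\big\langle\!\big\langle\sigma(\theta)\sigma(\theta')K_\chi(z-z')\big\rangle\!\big\rangle,\qquad K_\chi(z)=K_\chi(0)+{\rm Re}\sum_{n\ge1}\frac{G_n^\chi z^n}n .$$
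Here $K_\chi-\ln|z|$ is the logarithmic potential of the point charges ${\rm Re}\,\chi(a)$, and $|G_n^\chi|\le6.4L^{-n}$ for $n\ge6$.

For repumping take $\sigma=1$, and let the kernel of $\chi$ be the triangular sublattice of index three. The Green's functions of the three cosets add up to $G$. Together with scaling, this gives $K_\chi(0)=\kappa_0+\frac34\ln3<0.07521$. Only $n\in6\mathbb N$ occur in the series. Each term vanishes on the circle, so on the wall it is at most $|G_n^\chi|(2r)^n\|h\|$. These terms sum to less than $0.00245$. By Eq. (12),
$$Q_\chi\le-1+\tfrac g2(\ell+0.156)+0.0045\,\xi^2 .$$
This is negative for $g\le2/(\ell+0.16)$, since $\xi^2(\ell+0.16)<0.36$.

For the distortion take $\sigma=\sqrt2\sin2\theta$, $\chi(L)=1$ and $\chi(L\omega)=-1$. Comparing poles and periods gives $1/z-2\partial_zK_\chi=[\wp(z)-\wp(L/2)]^{1/2}$. Hence $3G_4^\chi=\frac38\wp(L/2)^2>0.9914$ by Eq. (4).

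The moments $\langle\sigma z^j\rangle$ vanish for $j=0$ and for odd $j$. The second equals $if/\sqrt2$, and the higher ones are at most $jr^j\|h\|$. The term $n=4$ therefore contributes $-\frac34gG_4^\chi f^2$. The terms with even $n\ge6$ contribute at most
$$6.4g\sum_n\Big(\frac rL\Big)^n\left[\frac{(n-1)(n-2)}{\sqrt2}\|h\|+n2^{n-2}\|h\|^2\right]\le0.0007g\xi^2 .$$
Thus
$$Q_\chi\le3-\tfrac g4\left[(1-f)^2-0.0086f^2\right]+\xi^2(0.0085+0.001g).$$
For $g\ge12/(1-f)^2$ the last term is at most $0.019\,gf^2/4$, and (iv) follows.

The gaps between (ii) and (iv) are widest at $f=1/2$. There the pattern is stable for $8.23\le g\le41.02$, with equilibrium at $g\approx40.9$, and it is unstable for $g\le5.66$ and for $49.5\le g\le50$. As $f\to0$, the two thresholds become $2/[\ln(1/f)+O(1)]$ and $12/(1-f)^2+O(f^2)$. We have not determined where inside the gaps stability is lost, or which wave vector goes first. The results concern sharp walls and do not describe the disordered states reached after an instability.

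To conclude, the exact hexagonal pattern of equilibrium period is a strict local minimizer of the free energy whenever its domains occupy at most half of the area, however large the periodic system. This includes the symmetric composition, where the ground state is lamellar. A quench can make the pattern linearly unstable only by taking it out of the window (3).

---

[1] M. Seul and D. Andelman, Science **267**, 476 (1995).

[2] T. Ohta and K. Kawasaki, Macromolecules **19**, 2621 (1986).

[3] C. B. Muratov, Phys. Rev. Lett. **78**, 3149 (1997).

[4] C. B. Muratov, Phys. Rev. E **66**, 066108 (2002).

[5] X. Ren and J. Wei, Rev. Math. Phys. **19**, 879 (2007).

[6] R. Cristoferi, Nonlinear Anal. **168**, 81 (2018).

[7] X. Chen and Y. Oshita, Arch. Ration. Mech. Anal. **186**, 109 (2007).

[8] D. Goldman, C. B. Muratov, and S. Serfaty, Arch. Ration. Mech. Anal. **212**, 445 (2014).

[9] OpenAI, *Triangular minimality for planar Coulomb renormalized energy*, preprint, github.com/openai/math (2026).

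[10] C. B. Muratov, arXiv:2612.33577.

[11] D. Reggiani, arXiv:2610.08485; arXiv:2612.39434.

[12] C. B. Muratov and T. M. Simon, arXiv:2612.00414.

[13] R. Choksi and P. Sternberg, J. Reine Angew. Math. **611**, 75 (2007).

[14] E. Acerbi, N. Fusco, and M. Morini, Commun. Math. Phys. **322**, 515 (2013).
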